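\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sets}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\,:\,}

\title{Decomposing Probability Marginals in\\
Max-Flow/Min-Cut Systems by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(E,\sets)$ be a set system and let $\rho,\mu\in[0,1]^E$. We ask for a
random subset of $E$ that contains each element $e$ with probability $\rho_e$
and misses each $P\in\sets$ with probability at most $\sum_{e\in P}\mu_e$.
Matuschke proved that the obvious necessary condition is always sufficient
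precisely when $(E,\sets)$ has the weak max-flow/min-cut property. We give a
proof that involves no random construction and no probability estimate. It
treats $\mu$ as a variable alongside $\rho$. By convexity, only the extreme
pairs $(\rho,\mu)$ then have to be checked, and each of these is served by a
single deterministic set.

We also simplify the algorithmic results that accompany the theorem. For
abstract networks, this lowers the number of oracle calls needed for a
decomposition from $\mathcal{O}(|E|^3)$ to $2|E|+1$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\sets$ be a family of subsets of a finite set $E$. Suppose that each
element $e$ comes with a \emph{marginal} $\rho_e\in[0,1]$ and each $P\in\sets$
with a \emph{requirement} $\pi_P\le 1$. A \emph{feasible decomposition} of
$\rho$ for $\pi$ is a probability distribution $x$ on $2^E$ with
\begin{alignat}{2}
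  \textstyle\sum_{S \st e\in S} x_S &\;=\;\rho_e &\qquad&\forall\, e\in E,
  \label{eq:marginals}\\
  \textstyle\sum_{S \st S\cap P\neq\emptyset} x_S &\;\ge\;\pi_P
  &&\forall\, P\in\sets. \label{eq:hitting}
\end{alignat}
If there is one, $\rho$ is \emph{feasible} for $\pi$. Summing
\eqref{eq:marginals} over $e\in P$ and comparing with \eqref{eq:hitting} shows
that feasible marginals obey
\begin{equation}
  \textstyle\sum_{e\in P}\rho_e\;\ge\;\pi_P\qquad\forall\,P\in\sets.
  \tag{$\star$}\label{eq:star}
\end{equation}
The triple $(E,\sets,\pi)$ is called \emph{\eqref{eq:star}-sufficient} if,
conversely, every $\rho\in[0,1]^E$ obeying \eqref{eq:star} is feasible. This
note concerns the \emph{affine} requirements
\[
  \textstyle\pi^\mu_P\;:=\;1-\sum_{e\in P}\mu_e,\qquad\text{where }\mu\in[0,1]^E.
\]

\subsection{Motivation}

In a security game, $S$ is the set of resources that a defender inspects, and
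$\sets$ lists the options of an attacker. A mixed strategy of the defender has
$2^{|E|}$ entries. In a \eqref{eq:star}-sufficient system she can optimize over
the $|E|$ marginals instead and recover a strategy afterwards. Dahan, Amin, and
Jaillet~\cite{DAJ} introduced the decomposition problem in order to analyze a
flow interdiction game in this way. The requirements in their game are affine
because costs add up along a path.

\subsection{The Weak Max-Flow/Min-Cut Property and Abstract Networks}

The \emph{covering polyhedron} of $(E,\sets)$ is
\[
  \textstyle Y:=\big\{y\in\R_+^E \st \sum_{e\in P}y_e\ge1\ \ \forall\,P\in\sets\big\}.
\]
If all its extreme points are integral, the system is said to have the
\emph{weak max-flow/min-cut (MFMC) property}~\cite{Seymour}, or to be
\emph{ideal}.

One class of examples is due to Hoffman~\cite{Hoffman}. In an \emph{abstract
network}, the members of $\sets$ are called paths and each is linearly ordered.
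Whenever two paths $Q$ and $P$ share an element $e$, there must be a path
$Q\times_e P$ that uses only elements of $Q$ up to $e$ and elements of $P$ from
$e$ onwards. Algorithms see such a network through a \emph{membership oracle}.
On input $F\subseteq E$, it outputs a path inside $F$ with its order, or
reports that there is none.

\subsection{Previous Results on Feasible Decompositions}
\label{sec:previous}

Dahan et al.~\cite{DAJ} proved \eqref{eq:star}-sufficiency for the
$s$-$t$-paths of an acyclic digraph. Matuschke~\cite{M1} then showed that the
weak MFMC property characterizes \eqref{eq:star}-sufficiency under affine
requirements. His proof, the only one we know of, constructs the decomposition
in four steps:
\begin{enumerate}
\item[(i)] A convex combination of extreme points of $Y$ below $\rho+\mu$ gives
  a random set that meets every member of $\sets$.
\item[(ii)] This set is intersected with an independent random threshold set,
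  tuned to bring the marginals down to at most $\rho$.
\item[(iii)] A chain of estimates, based on independence and the union bound,
  shows that the intersection still meets the requirements.
\item[(iv)] A separate lemma, using a third independent random set, brings the
  marginals back up to $\rho$.
\end{enumerate}
For abstract networks, \cite{M1} also gives an explicit decomposition and
computes it with $\mathcal{O}(|E|^3)$ oracle calls. That algorithm repeatedly
invokes a shortest-path routine with $\mathcal{O}(|E|^2)$ calls, whose
existence had been asked about by McCormick~\cite{McCormick}. The later
paper~\cite{M2} treats several classes of non-affine requirements by an
iterative method.

\subsection{Our Results}

\begin{enumerate}
\item Our main contribution is the proof of Matuschke's characterization in
  Section~\ref{sec:proof-main}, which is independent of all later sections.
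  Steps (ii) and (iii) have no counterpart in it. A single convexity argument
  does the work of (i) and (iv), and what remains is to look at an extreme
  point.
\item In Section~\ref{sec:proof-computation}, we derive the polynomial-time
  version of the theorem from a short lemma on subsets of the unit interval.
  The resulting distribution uses at most $2|E|+1$ sets, whereas the
  construction above gives the bound $\mathcal{O}(|E|^3)$.
\item In Sections~\ref{sec:networks} and~\ref{sec:algorithm}, we apply the same
  lemma to abstract networks. We reprove the explicit formula of~\cite{M1}, and
  we find both a shortest path and a decomposition with one algorithm and at
  most $2|E|+1$ oracle calls.
\end{enumerate}

\subsection{Notation and Preliminaries}

We write $y(F):=\sum_{e\in F}y_e$, and $\one_F$ is the incidence vector of $F$.
For an element $e$ of a path $P$ in an abstract network, $(P,e)$ and $(e,P)$
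are the sets of elements strictly before and strictly after $e$, and
$[P,e]:=(P,e)\cup\{e\}$.

We use two elementary polyhedral facts. First, each point of a polyhedron in
$\R^n_+$ dominates a convex combination of its extreme points, since all
recession directions are nonnegative. Second, the extreme points of $Y$ lie in
$[0,1]^E$, since an entry above $1$ can be moved slightly in both directions.

\section{Feasible Decompositions and the Weak MFMC Property}
\label{sec:mfmc}

We state the characterization and its algorithmic version, and then prove them
in turn.

\begin{theorem}[{Matuschke~\cite[Theorem~1]{M1}}]\label{thm:main}
For a finite set $E$ and $\sets\subseteq 2^E$, the following are equivalent:
\begin{enumerate}
\item The system $(E,\sets)$ has the weak MFMC property.
\item For every $\mu\in[0,1]^E$, the triple $(E,\sets,\pi^\mu)$ is
  \eqref{eq:star}-sufficient.
\end{enumerate}
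\end{theorem}

We allow $\pi^\mu$ to have negative entries. Excluding them makes no
difference, as the proof that Statement~2 implies Statement~1 uses only
$\mu=0$. The next result is \cite[Theorem~2]{M1} with a linear bound on the
support added.

\begin{theorem}\label{thm:computation}
Let $(E,\sets)$ have the weak MFMC property, and let $\rho,\mu\in[0,1]^E$ be
rational vectors satisfying \eqref{eq:star} for $\pi^\mu$. Given a separation
oracle for $Y$, one can find in oracle-polynomial time a feasible decomposition
of $\rho$ for $\pi^\mu$ supported on at most $2|E|+1$ sets.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

\begin{proof}
Assume Statement~1. Call a pair $(\rho,\mu)\in[0,1]^E\times[0,1]^E$ \emph{good}
if $\rho$ is feasible for $\pi^\mu$. Condition \eqref{eq:star} says that the
pair lies in
\[
  Z:=\big\{(\rho,\mu)\in\R^E_+\times\R^E_+ \st
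     \rho(P)+\mu(P)\ge1\ \ \forall\,P\in\sets\big\}.
\]

\emph{It suffices to show that the extreme points of $Z$ are good.}
The good pairs form a convex set, because \eqref{eq:marginals} and
\eqref{eq:hitting} are linear in $(x,\rho,\mu)$. A good pair stays good when an
entry is raised to $1$: for $\mu_e$ keep the decomposition, and for $\rho_e$
add $e$ to all of its sets. By convexity, it also stays good when the entry is
raised only part of the way. Since every point of $Z$ dominates a convex
combination of extreme points, the reduction follows.

\emph{The extreme points of $Z$ are good.}
At an extreme point $(\rho,\mu)$, the entries $\rho_e$ and $\mu_e$ are never
both positive, as otherwise we could trade one for the other in either
direction. So the point lies on a face of $Z$ obtained by fixing one of
$\rho_e,\mu_e$ to $0$ for each $e$. This face is $Y$ with its variables
renamed. Hence $(\rho,\mu)$ is a $0/1$-vector, say with $\rho=\one_S$. Choosing
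$S$ with probability $1$ is then a feasible decomposition, because every
$P\in\sets$ disjoint from $S$ has $\pi^\mu_P\le\rho(P)=0$.

Conversely, assume Statement~2 and let $y$ be an extreme point of $Y$. Then
$y\in[0,1]^E$ satisfies \eqref{eq:star} for $\pi^0\equiv1$. A feasible
decomposition expresses $y$ as a convex combination of vectors $\one_S$ with
$S$ meeting all members of $\sets$. These vectors lie in $Y$, so $y$ is one of
them.
\end{proof}

\paragraph{Origin of the ingredients.}
The last paragraph of the proof is the argument of~\cite{M1}. That feasibility
survives an increase of $\rho$ is also shown there, by step (iv) above. The
polyhedron $Z$ is the covering polyhedron of the system in which every element
has been duplicated, and it is well known that duplication preserves idealness;
see, e.g., \cite[Section~1]{ACHL}. What we add is the observation that, once
$\mu$ is allowed to vary, this makes a construction unnecessary.

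\subsection{Proof of Theorem~\ref{thm:computation}}
\label{sec:proof-computation}

For the algorithmic results, we think of $[0,1)$ as a period of time. All its
subsets below are finite unions of half-open intervals, and $\ell$ denotes
their total length. A \emph{timetable} for $y\in\R_+^E$ consists of sets
$A_e\subseteq[0,1)$ for $e\in E$ such that
\[
  \ell(A_e)\le y_e\quad\forall\,e\in E
  \qquad\text{and}\qquad
  \textstyle\bigcup_{e\in P}A_e=[0,1)\quad\forall\,P\in\sets.
\]
A timetable for $\rho+\mu$ becomes a decomposition when each $A_e$ is shrunk or
enlarged, in any way, to length $\rho_e$. For a single element, this is the
standard maximal coupling of two Bernoulli variables~\cite{Lindvall}.

\begin{lemma}\label{lem:timetable}
Let $\rho,\mu\in[0,1]^E$ and let $(A_e)_{e\in E}$ be a timetable for
$\rho+\mu$. For each $e$, let $B_e\subseteq[0,1)$ be a subset or a superset of
$A_e$ with $\ell(B_e)=\rho_e$. For $\tau$ uniform in $[0,1)$, the distribution
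of $S_\tau:=\{e\in E\st\tau\in B_e\}$ is a feasible decomposition of $\rho$ for
$\pi^\mu$.
\end{lemma}

\begin{proof}
The marginals are $\ell(B_e)=\rho_e$. If $S_\tau$ misses $P\in\sets$, then
$\tau\in A_e\setminus B_e$ for some $e\in P$. As
$\ell(A_e\setminus B_e)=\max\{0,\,\ell(A_e)-\rho_e\}\le\mu_e$, this has
probability at most $\mu(P)$.
\end{proof}

Like~\cite{M1}, we use the algorithmic Carath\'eodory theorem
\cite[Section~6.5]{GLS}. Its input is a separation oracle for a pointed
rational polyhedron in $\R^n$, a bound on the encoding length of each defining
inequality, and a rational point of the polyhedron. In oracle-polynomial time,
it writes the point as a convex combination of at most $n+1$ extreme points
plus a recession direction.

\begin{proof}[Proof of Theorem~\ref{thm:computation}]
Applied to $\rho+\mu\in Y$, this result yields a convex combination
$\sum_{i=1}^k\lambda_i\one_{C_i}\le\rho+\mu$ in which $k\le|E|+1$ and each
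$C_i$ meets all members of $\sets$. Split $[0,1)$ into intervals
$I_1,\dots,I_k$ of lengths $\lambda_1,\dots,\lambda_k$. The sets
$A_e:=\bigcup_{i\st e\in C_i}I_i$ form a timetable for $\rho+\mu$.

Let $B_e:=A_e\cap[0,\theta_e)$ if $\ell(A_e)\ge\rho_e$, and
$B_e:=A_e\cup[0,\theta_e)$ otherwise. Here $\theta_e$ is chosen to give
$\ell(B_e)=\rho_e$, which takes one pass through the intervals.
Lemma~\ref{lem:timetable} now applies. The points $\theta_e$ cut
$I_1,\dots,I_k$ into at most $2|E|+1$ pieces, and $S_\tau$ is constant on each.
We output these sets, weighted by the lengths of the pieces.
\end{proof}

\section{Feasible Decompositions in Abstract Networks}
\label{sec:networks}

Abstract networks admit timetables with one interval per element. We say that
$a\in[0,\infty]^E$ is a vector of \emph{start times} for $y\in\R^E_+$ if, for
every $P\in\sets$, the intervals $[a_e,a_e+y_e)$ with $e\in P$ cover $[0,1)$.
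The interval is empty when $a_e=\infty$.

\begin{corollary}\label{cor:start}
Let $\rho,\mu\in[0,1]^E$, let $a$ be a vector of start times for $\rho+\mu$,
and put $\alpha_e:=\min\{a_e,1-\rho_e\}$. For $\tau$ uniform in $[0,1)$, the
distribution of $\{e\in E\st\alpha_e\le\tau<\alpha_e+\rho_e\}$ is a feasible
decomposition of $\rho$ for $\pi^\mu$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:timetable} with $A_e:=[a_e,a_e+\rho_e+\mu_e)\cap[0,1)$ and
$B_e:=[\alpha_e,\alpha_e+\rho_e)$. If $a_e\le1-\rho_e$, then
$B_e\subseteq A_e$. Otherwise $A_e\subseteq[1-\rho_e,1)=B_e$.
\end{proof}

Together with the next theorem for $y=\rho+\mu$, this gives exactly the
explicit decomposition of \cite[Section~3.1]{M1}.

\begin{theorem}\label{thm:distances}
Let $(E,\sets)$ be an abstract network and let $y\in Y$. Then the distances
$a_e:=\min\{y((Q,e))\st e\in Q\in\sets\}$, with $\min\emptyset=\infty$, are
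start times for $y$.
\end{theorem}

\begin{proof}
Let $P\in\sets$ and $\tau\in[0,1)$. The first element of $P$ has distance $0$,
so there is a last $e\in P$ with $a_e\le\tau$. Suppose that $a_e+y_e\le\tau$.
Let $Q$ attain the minimum defining $a_e$, and let $R:=Q\times_eP$. As
$y([Q,e])\le\tau<1\le y(R)$, the path $R$ has a first element $f$ outside
$[Q,e]$. Then $f\in(e,P)$ and $a_f\le y((R,f))\le y([Q,e])\le\tau$, contrary to
the choice of $e$. Hence $\tau\in[a_e,a_e+y_e)$.
\end{proof}

The passage from $e$ to $f$ is taken from~\cite{M1}. There it feeds an
induction on hitting probabilities along $P$, which Lemma~\ref{lem:timetable}
lets us omit.

\section{Computing Shortest Paths and Start Times}
\label{sec:algorithm}

Corollary~\ref{cor:start} accepts any start times, so we need not compute the
distances of all elements. We show that one run of a variant of Dijkstra's
algorithm~\cite{Dijkstra} is enough.

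\begin{theorem}\label{thm:algorithm}
Let $(E,\sets)$ be an abstract network with $\sets\neq\emptyset$ and let
$y\in\R^E_+$. With at most $2|E|+1$ calls to the membership oracle and
$\mathcal{O}(|E|^2)$ further operations, one can find a path $R$ minimizing
$y(R)$ and, if $y\in Y$, start times for $y$.
\end{theorem}

For $y=\rho+\mu$, the decomposition of Corollary~\ref{cor:start} can then be
listed in time $\mathcal{O}(|E|^2)$ by sorting the $2|E|$ interval endpoints.
Theorem~\ref{thm:algorithm} thus improves the running times in
\cite[Sections~3.2 and~4]{M1}.

\subsection{The Algorithm}

Algorithm~\ref{alg:sweep} keeps a clock $\theta$, a set $U$ of elements not yet
started, a set $N$ of running elements, and a prefix $K$ of some path. The idea
of extending a prefix by the first new element of the oracle's answer comes
from~\cite{M1}. Our change is that a started element is withheld from all later
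queries unless it belongs to $K$. No label is ever revised.

\begin{algorithm}[ht]
\caption{Computing a shortest path and start times}\label{alg:sweep}
\DontPrintSemicolon
Set $U:=E$, $N:=\emptyset$, $K:=\emptyset$, $\theta:=0$, and $a_e:=\infty$ for
all $e\in E$.\;
\While{true}{
  Ask the oracle for a path $R\subseteq U\cup K$.\;
  \uIf{there is none}{
    \emph{Advance:} Remove from $N$ an element $g$ minimizing $a_g+y_g$.\;
    Set $\theta:=a_g+y_g$ and $K:=K_g$.\;
  }
  \uElseIf{$R\not\subseteq K$}{
    \emph{Start:} Move the first element $f$ of $R$ outside $K$ from $U$ to $N$.\;
    Set $a_f:=\theta$ and $K_f:=[R,f]$.\;
  }
  \Else{\Return $R$ and $a$.\;}
}
\end{algorithm}

\subsection{Analysis}

The defining property of abstract networks enters only through the following
lemma.

\begin{lemma}\label{lem:running}
At the beginning of each advance step, $N$ meets every path.
\end{lemma}

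\begin{proof}
The set $U$ only shrinks, and $K$ changes only after a failed query. Hence
$U\cup K'$ contains no path, where $K'$ is the current or any earlier value of
$K$. Let $P\in\sets$. Taking $K'=\emptyset$, we see that $P$ has a last element
$g$ outside $U$. If $g\notin N$, then $g$ was removed in an earlier advance
step, so we may take $K'=K_g$. But $K_g=[R,g]$ for some path $R$, and
$R\times_gP\subseteq K_g\cup(g,P)\subseteq K_g\cup U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
By Lemma~\ref{lem:running}, $N$ is nonempty whenever an element is to be removed
from it. Each iteration but the last moves an element into or out of $N$, and
each element enters $N$ at most once. So there are at most $2|E|+1$ iterations,
each with one oracle call and $\mathcal{O}(|E|)$ other operations.

Throughout the run we have $y(K)\le\theta$, and every $f\in N$ satisfies
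\[
  a_f\le\theta\le a_f+y_f\qquad\text{and}\qquad y(K_f)\le a_f+y_f.
\]
Start steps preserve these inequalities because $K_f\subseteq K\cup\{f\}$, and
advance steps do so by the choice of $g$.

When an advance step moves the clock from $\theta$ to $\theta'$, every $f$ that
was in $N$ before the step has $[\theta,\theta')\subseteq[a_f,a_f+y_f)$. Let
$\theta^*$ be the final value of the clock. By Lemma~\ref{lem:running}, for
each $P\in\sets$ the intervals $[a_f,a_f+y_f)$ with $f\in P$ cover
$[0,\theta^*)$. In particular,
\[
  y(P)\;\ge\;\theta^*\;\ge\;y(K)\;\ge\;y(R)
\]
at termination, so $R$ is a shortest path. If $y\in Y$, then
$\theta^*\ge y(R)\ge1$, so $a$ is a vector of start times.
\end{proof}

\end{document}
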